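\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\gkat}{\mathtt{GKAT}}
\newcommand{\sgkat}{\mathsf{SGKAT}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\NL}{\mathsf{NLOGSPACE}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\;\text{\footnotesize #1}}

\begin{document}
\title{A short proof of soundness and completeness for cyclic Guarded Kleene Algebra with Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of soundness and completeness for cyclic GKAT}
\institute{}
\maketitle

\begin{abstract}
Guarded Kleene Algebra with Tests ($\gkat$) is a calculus of uninterpreted while-programs. Rooduijn, Kozen and Silva gave a non-well-founded sequent system for it, and showed that the system is sound for inclusion of guarded languages and that its regular proofs are complete. We give a shorter proof of this theorem. Both directions come from one elementary lemma: a program that accepts some string beginning with a given atom cannot be unfolded forever at that atom. Soundness applies the lemma to antecedents, and completeness applies it to succedents. We also recover the quadratic bound on the number of sequents in a proof and the $\NL$ bound for language inclusion.
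\end{abstract}

\section{Introduction}
Guarded Kleene Algebra with Tests ($\gkat$) arises from Kleene Algebra with Tests~\cite{Kozen97} by allowing choice only in the form of conditionals, and iteration only in the form of while loops. It goes back to Kozen \& Tseng~\cite{KozenTseng08}. Its semantics, automata and equational theory were developed by Smolka et al.~\cite{Smolka20}.

One way to reason about loops is through \emph{non-well-founded} proofs, which may have infinite branches as long as each of them makes progress. Such a proof is called \emph{regular}, or \emph{cyclic}, when it has only finitely many distinct subtrees. Das \& Pous~\cite{DasPous17} gave a cyclic system for Kleene Algebra. Building on their work, Rooduijn, Kozen \& Silva~\cite{RKS24} designed the system $\sgkat^\infty$ for $\gkat$. Their main theorem is the following.
\begin{quote}
\emph{A sequent is valid in the guarded language model if and only if it has an $\sgkat^\infty$-proof, if and only if it has a regular $\sgkat^\infty$-proof.}
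\end{quote}
They also show that a proof contains only quadratically many distinct sequents, and that validity can be decided in $\NL$.

The difficulty lies in the infinite branches, which~\cite{RKS24} handles by two different arguments. For soundness, a proof about a loop is transformed into proofs about its finite approximants, and these feed an induction over a multiset ordering. For completeness, proof search can get caught unfolding a loop in the succedent forever. To escape, one locates a repetition of a special shape, mirrors it into a cyclic proof that uses left rules, and appeals to soundness to conclude that the antecedent denotes the empty language. We know of no other proof of the theorem.

The purpose of this paper is to replace both arguments by a single termination lemma, proved with a measure in the natural numbers. The proof system and the theorem are exactly those of~\cite{RKS24}, and no result of that paper is assumed.

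\subsubsection{Outline} The material is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} recalls expressions and their languages.
\item Section~\ref{sec:system} recalls $\sgkat^\infty$ and proves the termination lemma.
\item Section~\ref{sec:sound} derives soundness.
\item Section~\ref{sec:reg} counts the sequents in a derivation.
\item Section~\ref{sec:complete} constructs a regular proof of each valid sequent, and gives the complexity bound.
\end{itemize}

\subsubsection{Our contributions} What is new here is the argument, which combines several familiar ideas. We compare it with~\cite{RKS24} part by part.
\begin{itemize}
\item Termination: read at a single atom, the logical rules are the usual small-step semantics of while-programs~\cite{Plotkin04}. Our Lemma~\ref{lem:term} is a version of the classical agreement between that semantics and the denotational one. We observe that this one fact settles the infinite branches in both directions.

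\item Soundness: we follow a shortest counterexample up the proof. Descent along a counterexample is standard for cyclic proofs~\cite{Brotherston05}, and Das \& De~\cite{DasDe24} also argue one word at a time in their system for right-linear grammars. Here this removes the approximants, the proof transformation, the multiset ordering and K\H{o}nig's Lemma~\cite[Lemmas~5 and~6, Theorem~1]{RKS24}.

\item Completeness: like~\cite{RKS24}, we apply left rules first and keep all sequents valid. However, we dispose of antecedents with empty language \emph{before} touching the succedent, much as dead states are removed from the automata of~\cite{Smolka20} before they are compared. The right rules then terminate by themselves. This removes the loop check, the analysis of repetitions, the mirrored proof and the appeal to soundness~\cite[Lemmas~9 and~10]{RKS24}.

\item Regularity: the rule we apply depends only on the current sequent, so the proof we build is regular as it stands. We count its sequents by a short induction, of the kind used for the Fischer--Ladner closure~\cite{FischerLadner79} and for partial derivatives~\cite{Antimirov96}.
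\end{itemize}

\section{Preliminaries}
\label{sec:prelim}
\subsection{Syntax}
Fix disjoint non-empty sets $T$ of \emph{primitive tests} and $\Sigma$ of \emph{primitive programs}, with $T$ finite. With $t \in T$ and $p \in \Sigma$, \emph{tests} and \emph{expressions} are given by
\[
b,c ::= 0 \mid 1 \mid t \mid \overline b \mid b \lor c \mid b \cdot c,
\qquad\quad
e,f ::= b \mid p \mid e \cdot f \mid e +_b f \mid e^{(b)}.
\]
A \emph{cedent} is a finite list of expressions, and $\epsilon$ is the empty list. The \emph{size} of an expression is defined by $|e \cdot f| = |e +_b f| = |e| + |f| + 1$ and $|e^{(b)}| = |e| + 1$, with all other expressions having size $1$. The size $|\Gamma|$ of a cedent is the sum of the sizes of its entries.

\begin{remark}
A conjunction $b \cdot c$ can be read as a test or as a composition, and we allow the rules for both readings. If one agrees never to decompose tests, then every test can be given size $1$ without affecting what follows.
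\end{remark}

\subsection{Semantics}
Let $\At$ be the finite set of \emph{atoms}, that is, truth assignments to $T$. We write $\alpha \leq b$ if the atom $\alpha$ satisfies $b$, and $A \restriction b := \{\alpha \in A : \alpha \leq b\}$ for $A \subseteq \At$. A \emph{guarded string} is a word $\alpha_0 p_1 \alpha_1 \cdots p_n \alpha_n$ with $n \geq 0$. The \emph{fusion} of the guarded strings $x\alpha$ and $\alpha y$ is $x \alpha y$, and $L \diamond K$ is the set of all fusions of a string in $L$ with a string in $K$. This operation is associative, distributes over unions, and has unit $\At$. Taking powers with respect to $\diamond$, we put
\begin{gather*}
\sem{b} := \At \restriction b, \qquad
\sem{p} := \{\alpha p \beta : \alpha, \beta \in \At\}, \qquad
\sem{e \cdot f} := \sem{e} \diamond \sem{f}, \\
\sem{e +_b f} := (\sem{b} \diamond \sem{e}) \cup (\sem{\overline b} \diamond \sem{f}), \qquad
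\sem{e^{(b)}} := \bigcup_{n \geq 0} (\sem{b} \diamond \sem{e})^n \diamond \sem{\overline b}.
\end{gather*}
Cedents are interpreted by $\sem{e_1, \ldots, e_n} := \sem{e_1} \diamond \cdots \diamond \sem{e_n}$. Following~\cite{RKS24}, we call the cedents of the form $\epsilon$ or $p, \Theta$ \emph{exposed}. Their languages are
\begin{equation}
\label{eq:exposed}
\sem{\epsilon} = \At, \qquad\quad
\sem{p, \Theta} = \{\alpha p w : \alpha \in \At,\ w \in \sem{\Theta}\}.
\end{equation}

\section{The non-well-founded proof system $\sgkat^\infty$}
\label{sec:system}
The next two definitions and the rules in Figure~\ref{fig:rules} are due to~\cite{RKS24}.

\begin{definition}[Validity]
A \emph{sequent} $\Gamma \Rightarrow_A \Delta$ consists of a set $A \subseteq \At$ and two cedents, the \emph{antecedent} $\Gamma$ and the \emph{succedent} $\Delta$. A \emph{counterexample} to it is a string $\alpha x \in \sem{\Gamma} \setminus \sem{\Delta}$ with $\alpha \in A$. The sequent is \emph{valid} if it has no counterexample, that is, if $A \diamond \sem{\Gamma} \subseteq \sem{\Delta}$.
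\end{definition}

\begin{figure}[t]
\textbf{Left logical rules}
\begin{gather*}
\rul{$b$-$l$}{\Gamma \Rightarrow_{A \restriction b} \Delta}{b, \Gamma \Rightarrow_A \Delta}
\qquad
\rul{$+_b$-$l$}{e, \Gamma \Rightarrow_{A \restriction b} \Delta \qquad f, \Gamma \Rightarrow_{A \restriction \overline b} \Delta}{e +_b f, \Gamma \Rightarrow_A \Delta}
\\[6pt]
\rul{$\cdot$-$l$}{e, f, \Gamma \Rightarrow_A \Delta}{e \cdot f, \Gamma \Rightarrow_A \Delta}
\qquad
\rul{$(b)$-$l$}{e, e^{(b)}, \Gamma \Rightarrow_{A \restriction b} \Delta \qquad \Gamma \Rightarrow_{A \restriction \overline b} \Delta}{e^{(b)}, \Gamma \Rightarrow_A \Delta}
\end{gather*}
\textbf{Right logical rules}
\begin{gather*}
\rul{$b$-$r$}{\Gamma \Rightarrow_A \Delta}{\Gamma \Rightarrow_A b, \Delta}
\qquad
\rul{$+_b$-$r$}{\Gamma \Rightarrow_{A \restriction b} e, \Delta \qquad \Gamma \Rightarrow_{A \restriction \overline b} f, \Delta}{\Gamma \Rightarrow_A e +_b f, \Delta}
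\\[6pt]
\rul{$\cdot$-$r$}{\Gamma \Rightarrow_A e, f, \Delta}{\Gamma \Rightarrow_A e \cdot f, \Delta}
\qquad
\rul{$(b)$-$r$}{\Gamma \Rightarrow_{A \restriction b} e, e^{(b)}, \Delta \qquad \Gamma \Rightarrow_{A \restriction \overline b} \Delta}{\Gamma \Rightarrow_A e^{(b)}, \Delta}
\end{gather*}
\textbf{Axioms and modal rules}
\[
\rul{$\mathsf{id}$}{}{\epsilon \Rightarrow_A \epsilon}
\qquad
\rul{$\bot$}{}{\Gamma \Rightarrow_\emptyset \Delta}
\qquad
\rul{$\mathsf{k}$}{\Gamma \Rightarrow_\At \Delta}{p, \Gamma \Rightarrow_A p, \Delta}
\qquad
\rul{$\mathsf{k}_0$}{\Gamma \Rightarrow_\At 0}{p, \Gamma \Rightarrow_A \Delta}
\]
\caption{The system $\sgkat$. The rule $b$-$r$ may be used only when $A \restriction b = A$.}
\label{fig:rules}
\end{figure}

\begin{definition}[Proof]
A \emph{derivation} is a finite or infinite tree built from the rules of Figure~\ref{fig:rules}. It is an \emph{$\sgkat^\infty$-proof} if its leaves are axioms and each infinite branch is \emph{fair}, meaning that $(b)$-$l$ is applied on it infinitely often.
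\end{definition}

The left and right logical rules unfold a cedent in the same way. We record this with arrows labelled by tests, using one row for each pair of rules.
\begin{equation}
\label{eq:arrows}
\begin{aligned}
b, \Theta &\xrightarrow{\,b\,} \Theta \\
e \cdot f, \Theta &\xrightarrow{\,1\,} e, f, \Theta \\
e +_b f, \Theta &\xrightarrow{\,b\,} e, \Theta
  &\qquad e +_b f, \Theta &\xrightarrow{\,\overline b\,} f, \Theta \\
e^{(b)}, \Theta &\xrightarrow{\,b\,} e, e^{(b)}, \Theta
  &\qquad e^{(b)}, \Theta &\xrightarrow{\,\overline b\,} \Theta
\end{aligned}
\end{equation}
A left logical rule with conclusion $\Gamma \Rightarrow_A \Delta$ has one premiss $\Gamma' \Rightarrow_{A \restriction c} \Delta$ for each arrow $\Gamma \xrightarrow{c} \Gamma'$ in its row. Likewise, a right logical rule has one premiss $\Gamma \Rightarrow_{A \restriction c} \Delta'$ for each arrow $\Delta \xrightarrow{c} \Delta'$ in its row. For $b$-$r$ this holds by the side condition.

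We call the first arrow of the last row a \emph{loop entry}. Every other arrow decreases the size of the cedent. An arrow whose label is satisfied by the atom $\alpha$ is called an \emph{$\alpha$-step}, written $\Gamma \to_\alpha \Gamma'$.

\begin{lemma}
\label{lem:step}
If $\Gamma \to_\alpha \Gamma'$, then $\sem{\Gamma}$ and $\sem{\Gamma'}$ contain the same strings beginning with $\alpha$.
\end{lemma}
\begin{proof}
In each row of~\eqref{eq:arrows}, the language $\sem{\Gamma}$ is the union of the sets $\sem{c} \diamond \sem{\Gamma'}$ over the arrows $\Gamma \xrightarrow{c} \Gamma'$ of that row. For the first three rows this is the definition of the semantics, and for the last it follows by splitting off the term $n = 0$. Since $\alpha$ satisfies at most one label in each row, the claim follows. \qed
\end{proof}

A sequence of $\alpha$-steps need not end: if $\alpha \leq b$, then $1^{(b)} \to_\alpha 1, 1^{(b)} \to_\alpha 1^{(b)}$. The key lemma says that this can only happen when no string beginning with $\alpha$ is accepted.

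\begin{lemma}[Termination]
\label{lem:term}
If $\sem{\Gamma}$ contains a string beginning with $\alpha$, then there is no infinite sequence of $\alpha$-steps from $\Gamma$.
\end{lemma}
\begin{proof}
Say that a cedent \emph{acts} if its language contains a string of the form $\alpha p y$. Let the \emph{weight} of $\Gamma$ be the size of its shortest initial segment that acts, or $|\Gamma|$ if there is none. By Lemma~\ref{lem:step} the hypothesis is preserved by $\alpha$-steps. So it suffices to show that, under the hypothesis, each step $\Gamma \to_\alpha \Gamma'$ lowers the weight.

Write $\Gamma = \Lambda, \Theta$, where $|\Lambda|$ is the weight of $\Gamma$. Thus $\Lambda$ acts or $\Theta = \epsilon$. In either case $\Lambda \neq \epsilon$, so $\Gamma' = \Lambda', \Theta$ with $\Lambda \to_\alpha \Lambda'$.

Suppose the step is not a loop entry. By Lemma~\ref{lem:step}, $\Lambda'$ acts or $\Theta = \epsilon$. Hence the weight of $\Gamma'$ is at most $|\Lambda'| < |\Lambda|$.

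Suppose it is a loop entry. Then $\Lambda$ begins with some $e^{(b)}$ with $\alpha \leq b$, and $\Gamma'$ begins with $e$. By the hypothesis, some $u \in \sem{e^{(b)}}$ begins with $\alpha$. The last atom of $u$ does not satisfy $b$, so $u \neq \alpha$. Thus $u$ is a fusion of strings from $\sem{e}$ that are not all atoms, and the first one that is not an atom has the form $\alpha p y$. So $e$ acts, and the weight of $\Gamma'$ is at most $|e| < |\Lambda|$. \qed
\end{proof}

\section{Soundness}
\label{sec:sound}
For soundness we apply Lemma~\ref{lem:term} to the antecedents along a branch.

\begin{theorem}[Soundness]
\label{thm:sound}
Every sequent that has an $\sgkat^\infty$-proof is valid.
\end{theorem}
\begin{proof}
Suppose that a proof contains an invalid sequent. Among all counterexamples to all of its sequents, choose a shortest one, $w = \alpha x$. Consider any node $\Gamma \Rightarrow_A \Delta$ to which $w$ is a counterexample.

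The rule at this node is not an axiom, since axioms are valid. Nor is it $\mathsf{k}$ or $\mathsf{k}_0$, since then by~\eqref{eq:exposed} we would have $w = \alpha p w'$ with $w'$ a shorter counterexample to the premiss. So it is a logical rule. The atom $\alpha$ satisfies a label in the row of this rule: for $b$-$l$ because $w \in \sem{\Gamma}$, for $b$-$r$ by the side condition, and otherwise because the labels cover all atoms. By Lemma~\ref{lem:step}, $w$ is a counterexample to the corresponding premiss as well.

Repeating this, we follow an infinite branch on which each left rule performs an $\alpha$-step on the antecedent, and each right rule leaves the antecedent unchanged. By fairness we obtain an infinite sequence of $\alpha$-steps from $\Gamma$. Since $\alpha x \in \sem{\Gamma}$, this contradicts Lemma~\ref{lem:term}. \qed
\end{proof}

\section{Regularity}
\label{sec:reg}
We next count the cedents that can occur in a derivation. Call $\Gamma'$ a \emph{successor} of $\Gamma$ if $\Gamma \xrightarrow{c} \Gamma'$ for some $c$, or $\Gamma = p, \Gamma'$ for some $p$. Let $R(\Gamma)$ be the set of non-empty cedents reachable from $\Gamma$ by passing to a successor zero or more times.

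\begin{lemma}
\label{lem:count}
The set $R(\Gamma)$ has at most $|\Gamma|$ elements.
\end{lemma}
\begin{proof}
Write $R(e) * \Theta$ for the result of appending $\Theta$ to each member of $R(e)$. Passing to a successor affects only the first entry of a cedent, so a path from $e, \Theta$ stays in $R(e) * \Theta$ until it reaches $\Theta$. Therefore
\begin{align*}
R(e, \Theta) &\subseteq (R(e) * \Theta) \cup R(\Theta), &
R(e +_b f) &\subseteq \{e +_b f\} \cup R(e) \cup R(f), \\
R(e \cdot f) &\subseteq \{e \cdot f\} \cup R(e, f), &
R(e^{(b)}) &\subseteq \{e^{(b)}\} \cup (R(e) * e^{(b)}).
\end{align*}
Also $R(\epsilon) = \emptyset$, and $R(e) = \{e\}$ if $|e| = 1$. The bound follows by induction on $|\Gamma|$, using the first inclusion when $\Gamma$ has at least two entries. \qed
\end{proof}

\begin{corollary}
\label{cor:finite}
A derivation of $\Gamma \Rightarrow_A \Delta$ contains at most $2^{|\At|}(|\Gamma| + 1)(|\Delta| + 2)$ distinct sequents. As $T$ is fixed, this is quadratic in $|\Gamma| + |\Delta|$.
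\end{corollary}
\begin{proof}
Read upwards, a rule keeps a cedent or replaces it by a successor, except that $\mathsf{k}_0$ resets the succedent to $0$. So the antecedents lie in $R(\Gamma) \cup \{\epsilon\}$ and the succedents lie in $R(\Delta) \cup \{0, \epsilon\}$. \qed
\end{proof}

\section{Completeness and complexity}
\label{sec:complete}
For completeness we apply Lemma~\ref{lem:term} to the succedents along a branch. The lemma needs a string in the language of the succedent, and validity supplies one provided that the antecedent has one. This dictates the order of the rules.

\begin{example}
The sequent $p, 0 \Rightarrow_\At 1^{(1)}$ is valid, but applying right rules for as long as possible produces an unfair branch. If we apply $\mathsf{k}_0$ at once, we obtain $0 \Rightarrow_\At 0$, which is proved by $0$-$l$ and $\bot$.
\end{example}

\begin{theorem}[Completeness]
\label{thm:complete}
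If a sequent is valid, then it has a regular $\sgkat^\infty$-proof.
\end{theorem}
\begin{proof}
To each valid sequent $\Gamma \Rightarrow_A \Delta$ we assign one rule application with that conclusion and with valid premisses. For logical rules the premisses are automatically valid, since by Lemma~\ref{lem:step} a counterexample to a premiss is also one to the conclusion. We use the first of the following five cases that applies.
\begin{enumerate}
\item If $A = \emptyset$, use $\bot$.
\item If $\Gamma$ is not exposed, use a left logical rule.
\item If $\Gamma = p, \Theta$ with $\sem{\Theta} = \emptyset$, use $\mathsf{k}_0$. Its premiss $\Theta \Rightarrow_\At 0$ is valid.
\end{enumerate}
If none of these applies, then by~\eqref{eq:exposed} every atom begins some string of $\sem{\Gamma}$. By validity,
\begin{equation}
\label{eq:live}
\text{$A \neq \emptyset$, and every $\alpha \in A$ begins some string of $\sem{\Gamma} \cap \sem{\Delta}$.}
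\end{equation}
\begin{enumerate}
\setcounter{enumi}{3}
\item If $\Delta$ is not exposed, use a right logical rule. In the case of $b$-$r$, the side condition holds by~\eqref{eq:live}.
\item Otherwise $\Gamma$ and $\Delta$ are both exposed, and by~\eqref{eq:live} their languages meet. By~\eqref{eq:exposed}, either both are empty and we use $\mathsf{id}$, or both begin with the same $p$ and we use $\mathsf{k}$. The premiss of $\mathsf{k}$ is valid, since a counterexample $w$ to it would give a counterexample $\alpha p w$ to the conclusion, for any $\alpha \in A$.
\end{enumerate}

Starting from a valid sequent and always using the assigned rule, we obtain a derivation whose leaves are axioms. Each subtree is determined by the sequent at its root, so the derivation is regular by Corollary~\ref{cor:finite}.

Suppose that some infinite branch applies $(b)$-$l$ only finitely often. The other left rules and the modal rules decrease the size of the antecedent, and the right rules preserve it. So from some sequent $\Gamma \Rightarrow_A \Delta$ onwards the branch uses only case~4. From there on the sets of atoms form a descending chain of non-empty finite sets, so they have a common element $\alpha$. The succedents therefore form an infinite sequence of $\alpha$-steps from $\Delta$. By~\eqref{eq:live}, this contradicts Lemma~\ref{lem:term}. \qed
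\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together give the main theorem of~\cite{RKS24}.

\begin{corollary}
For every sequent, being valid, having an $\sgkat^\infty$-proof, and having a regular $\sgkat^\infty$-proof are equivalent.
\end{corollary}

The complexity bound of~\cite{RKS24} follows from the same three lemmas. We borrow from that paper the representation of cedents by pointers into a syntax tree. We also use two standard facts: Boolean formulas can be evaluated in deterministic logarithmic space~\cite{Lynch77}, and $\NL$ is closed under complement~\cite{Immerman88,Szelepcsenyi88}.

\begin{proposition}
\label{prop:nl}
Validity of sequents is in $\NL$. Hence so are provability in $\sgkat^\infty$ and language inclusion of $\gkat$-expressions.
\end{proposition}
\begin{proof}
Replacing each cedent by the product of its entries, and $\epsilon$ by $1$, we may assume that the input is $e \Rightarrow_A f$. Let a node of the syntax tree of $e$ name the following cedent. Start with the expression at the node and walk up to the root, appending $h$ on entering a node $g \cdot h$ from its left child, and appending $g^{(b)}$ on entering a node $g^{(b)}$. The root names $e$. A successor of the cedent named by a node is either named by a child of that node, or results from deleting the first entry. In the latter case it is $\epsilon$, or it is named by the node of the first expression appended on the walk. So a cedent reachable from $e$ can be stored as one pointer, and its successors can be computed in logarithmic space.

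We can now test membership in $\sem{e}$ deterministically in logarithmic space, reading the string once from left to right. Start with the cedent $e$. When the remaining string is $\alpha x$, take $\alpha$-steps for as long as possible; by Lemma~\ref{lem:step} this does not change the answer. If more than $|e|$ steps are taken in a row, then some cedent has repeated by Lemma~\ref{lem:count}, and Lemma~\ref{lem:term} allows us to reject. Otherwise we stop at an exposed cedent or at a test that $\alpha$ fails. If the cedent is $\epsilon$ and $x$ is empty, accept. If it is $p, \Theta$ and $x = pw$, continue with $\Theta$ and $w$. In all other cases reject.

To recognise invalid sequents, guess symbol by symbol a guarded string that begins in $A$ and uses only primitive programs occurring in $e$. Run the tests for $e$ and $f$ side by side, and accept if the first accepts and the second rejects. Thus invalidity is in $\NL$, and so is its complement. \qed
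\end{proof}

\begin{remark}
Where the proof search of~\cite{RKS24} checks for repetitions, ours asks a semantic question, namely whether $\sem{\Theta} = \emptyset$ in case~3. This is the validity of $\Theta \Rightarrow_\At 0$. So by Proposition~\ref{prop:nl} the rule assigned to a sequent can itself be determined in $\NL$.
\end{remark}

\section{Conclusion and future work}
We have derived the soundness and the regular completeness of $\sgkat^\infty$ from one termination lemma. A counterexample to a provable sequent would make an antecedent unfold forever at an atom where it accepts a string. An unfair branch in our proof search would do the same to a succedent.

Both uses of the lemma depend on having a finite accepted string to follow. In~\cite{RKS24} it is conjectured that the system without $\mathsf{k}_0$ matches the semantics of Schmid et al.~\cite{Schmid21}, which also distinguishes between programs that never succeed. Our argument does not address that conjecture, and it would be interesting to know what should take the place of accepted strings there.

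\begin{thebibliography}{99}
\bibitem{Antimirov96}
Antimirov, V.: Partial derivatives of regular expressions and finite automaton constructions. Theor. Comput. Sci. \textbf{155}(2), 291--319 (1996)

\bibitem{Brotherston05}
Brotherston, J.: Cyclic proofs for first-order logic with inductive definitions. In: TABLEAUX 2005. Springer (2005)

\bibitem{DasDe24}
Das, A., De, A.: A proof theory of right-linear ($\omega$-)grammars via cyclic proofs. arXiv:2401.13382 (2024)

\bibitem{DasPous17}
Das, A., Pous, D.: A cut-free cyclic proof system for Kleene algebra. In: TABLEAUX 2017. Springer (2017)

\bibitem{FischerLadner79}
Fischer, M.J., Ladner, R.E.: Propositional dynamic logic of regular programs. J. Comput. Syst. Sci. \textbf{18}(2), 194--211 (1979)

\bibitem{Immerman88}
Immerman, N.: Nondeterministic space is closed under complementation. SIAM J. Comput. \textbf{17}(5), 935--938 (1988)

\bibitem{Kozen97}
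Kozen, D.: Kleene algebra with tests. ACM Trans. Program. Lang. Syst. \textbf{19}(3), 427--443 (1997)

\bibitem{KozenTseng08}
Kozen, D., Tseng, W.L.D.: The B\"ohm--Jacopini theorem is false, propositionally. In: MPC 2008. Springer (2008)

\bibitem{Lynch77}
Lynch, N.: Log space recognition and translation of parenthesis languages. J. ACM \textbf{24}(4), 583--590 (1977)

\bibitem{Plotkin04}
Plotkin, G.D.: A structural approach to operational semantics. J. Log. Algebr. Program. \textbf{60--61}, 17--139 (2004)

\bibitem{RKS24}
Rooduijn, J., Kozen, D., Silva, A.: A cyclic proof system for Guarded Kleene Algebra with Tests. In: IJCAR 2024. Springer (2024). Numbering refers to the full version, arXiv:2405.07505

\bibitem{Schmid21}
Schmid, T., Kapp\'e, T., Kozen, D., Silva, A.: Guarded Kleene Algebra with Tests: coequations, coinduction, and completeness. In: ICALP 2021. LIPIcs, vol.~198, pp. 142:1--142:14 (2021)

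\bibitem{Smolka20}
Smolka, S., Foster, N., Hsu, J., Kapp\'e, T., Kozen, D., Silva, A.: Guarded Kleene Algebra with Tests: verification of uninterpreted programs in nearly linear time. Proc. ACM Program. Lang. \textbf{4}(POPL), article 61 (2020)

\bibitem{Szelepcsenyi88}
Szelepcs\'enyi, R.: The method of forced enumeration for nondeterministic automata. Acta Inform. \textbf{26}(3), 279--284 (1988)
\end{thebibliography}
\end{document}
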